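\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{definition}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{corollary}[fact]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\asym}{ASym}
\DeclareMathOperator{\zig}{Zig}
\DeclareMathOperator{\des}{Des}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\coeff}{coeff}

\title[Zigzag expansions of the canonical differential form]{Zigzags and Poincar\'e-Birkhoff-Witt expansions of the canonical elliptic differential form of a Kac-Moody algebra}
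\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Poincar\'e-Birkhoff-Witt coefficients of the canonical elliptic differential form for every Kac-Moody algebra and every convex ordering of its positive roots. Felder, Rim\'anyi and Varchenko found them for one ordering in each of the series $A_r,B_r,C_r,D_r$. The coefficient of a root vector is a sum of zigzags indexed by chains of roots, and each zigzag is represented by a determinant of theta functions. The same method gives a closed formula for the characters of all cuspidal modules over Khovanov-Lauda-Rouquier algebras of finite type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a Kac-Moody algebra with simple roots $\alpha_1,\ldots,\alpha_r$. Hypergeometric solutions of the Knizhnik-Zamolodchikov equations, rational \cite{sv} or elliptic \cite{fv}, and the corresponding Bethe vectors are built from one series $\Omega^{\g}$ with terms in $\A\otimes U(\n_-)$. Here $\A$ is an algebra spanned by rooted trees. If the edges of the trees are replaced with ratios of theta functions, $\Omega^{\g}$ becomes the canonical elliptic differential form $\Theta^{\g}$.

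Felder, Rim\'anyi and Varchenko \cite{frv} showed that the coefficients of $\Omega^{\g}$ in a Poincar\'e-Birkhoff-Witt (PBW) basis are products of elements $\eta_\beta\in\A$, one for each root vector. Their main result \cite[Th.~4.2]{frv} lists the $\eta_\beta$ for the classical Lie algebras, with one ordering of the positive roots in each series. The rational version is in \cite{mat,rsv}, and an extension to Kac-Moody algebras was suggested in \cite{rsv}.

In this paper we compute these elements for all Kac-Moody algebras and all convex orderings, for real and imaginary roots (Theorem \ref{main}). For a simple Lie algebra and a root $\beta=\sum k_j\alpha_j$ the answer is
\begin{equation}\label{intro}
\eta_\beta=\pm\frac1{k_i}\sum_J(-1)^{|D_+(J)|}N(J)\,\zig(J,D_+(J)).
\end{equation}
Here $i$ is any index with $k_i>0$, and $J$ runs over the chains of roots that lead from $\alpha_i$ to $\beta$ by adding one simple root at a time. The set $D_+(J)$ records which members of the chain come after $\beta$ in the ordering, $N(J)$ is an explicit positive integer (equal to 1 in types $A,D,E$), and $\zig$ is the element of $\A$ attached to a path whose edges are oriented according to $D_+(J)$. For a suitable $i$ the sum has one term in types $A,B,C,G$ and at most two in type $D$, whatever the convex ordering. We do not treat non-convex orderings. In indefinite type, root vectors of proportional imaginary roots need not commute, and our PBW monomials are symmetrized in such vectors.

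The $\eta_\beta$ are the values at $q=1$ of the dual PBW root vectors in the quantum shuffle algebra, which are the characters of the cuspidal modules over Khovanov-Lauda-Rouquier (KLR) algebras. In that language, explicit answers for particular Lyndon orderings, exceptional types included, are given in \cite{lec,kr,hmm}. For a general convex ordering there is a recursion over minimal pairs \cite{mcn,bkm,kl}. In symmetric type, the elements attached to a reduced word are described in \cite{gls} by generalized minors and by Euler characteristics of flag varieties. The closest results to ours are the closed descriptions, for all convex orderings, in three special cases: multiplicity-free roots \cite{bkm}, the algebra $\widehat{sl}_2$ \cite{ter}, and real roots of affine type $A$, where the answer is a ribbon \cite{ribbon}. To our knowledge no closed formula for all convex orderings was known in the other types.

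The proof combines three known devices: Reineke's solution of the Harder-Narasimhan recursion \cite{rei}, the expansion of a logarithm according to descents of permutations \cite{mp}, and the Dynkin-Specht-Wever bracketing of a Lie element. The new point is that, for $\Omega^{\g}$, Reineke's alternating sum collapses to a single zigzag for each word, and that after bracketing only chains of roots remain.

Zigzags are introduced in Section 2. In Section 3 we write $\Omega^{\g}$ as an ordered product and isolate one of its factors. Section 4 contains the main theorem and its special cases, and Section 5 the resulting differential forms. In Section 6 we apply the method to cuspidal modules.

\section{Trees, strings and zigzags}

\subsection{The algebra $\A$.}
For $k\in\N^r$ put $|k|=\sum k_i$ and consider variables $t^{(i)}_j$, $1\le i\le r$, $1\le j\le k_i$. Let $dV_k=\bigwedge_i\bigwedge_jdt^{(i)}_j$, and let $\sym_k$ be the sum over all permutations of the variables that preserve upper indices. Fix $z\in\CC$. Let $T$ be a tree whose vertices are these variables and the root $z$. For an edge $e$, denote by $t(e)$ its end closer to $z$ and by $h(e)$ the other end. Put
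\[
\st{T}=\sym_k\Big(\prod_e\frac1{h(e)-t(e)}\Big)dV_k .
\]
The span of these forms is the space $\A(k)$ of \cite{frv}, in its faithful rational representation. In the notation used there, $\st T=\varepsilon(T)\asym(T)$. The space $\A=\oplus_k\A(k)$ is a commutative algebra under the star-product $\st{T_1}*\st{T_2}=\st T$, where $T$ is obtained by giving $T_1$ and $T_2$ disjoint sets of variables and gluing their roots.

We identify $k$ with $\sum k_i\alpha_i$. A word $J=j_1\ldots j_n$ in the letters $1,\ldots,r$ has {\em partial sums} $\gamma_m=\alpha_{j_1}+\ldots+\alpha_{j_m}$, $0\le m\le n$, and {\em content} $\gamma_n$. Given $J$, we write $t_m$ for $t^{(j_m)}_c$ if $j_m$ is the $c$'th occurrence of that letter. The {\em string} $\st J$ is the element of $\A$ given by the path with consecutive vertices $z,t_1,\ldots,t_n$.

Let $U_r$ be the free associative algebra on $\tilde f_1,\ldots,\tilde f_r$, with the coproduct $\Delta$ for which the generators are primitive. Put $\tilde f_J=\tilde f_{j_n}\cdots\tilde f_{j_1}$.

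\begin{theorem}[\cite{sv}, {\cite[Cor.~2.8, Th.~2.9]{frv}}]\label{dual}
The strings form a basis of $\A$. If this basis is declared dual to the basis $\{\tilde f_J\}$, then the star-product is dual to $\Delta$. That is, strings are multiplied by shuffling their words.
\end{theorem}

\subsection{Zigzags.}
For $\pi\in\Sigma_n$ let $\des\pi=\{m:\pi(m)>\pi(m+1)\}$, and let $\pi J$ be the word with the letter $j_m$ in place $\pi(m)$.

\begin{definition}
The zigzag of a word $J$ of length $n$ and a subset $D\subset\{1,\ldots,n-1\}$ is
\[
\zig(J,D)=\sum_{\des\pi=D}\st{\pi J}.
\]
\end{definition}

In other words, draw an arrow $j_m\leftarrow j_{m+1}$ for $m\in D$ and an arrow $j_m\to j_{m+1}$ for $m\notin D$, and add up all rearrangements of the letters in which every arrow points to the right.

\begin{example}\label{vee}\rm
The diagram $1\to2\leftarrow3$ gives $\zig(123,\{2\})=\st{132}+\st{312}$. If $D$ is empty, the zigzag is $\st J$. If $D=\{1,\ldots,n-1\}$, it is the string of the reversed word. If $D=\{1,\ldots,d\}$, it is the tree obtained by joining $z$ to the vertex $t_{d+1}$ of the path $t_1,\ldots,t_n$, by the shuffle rule with $t_{d+1}$ in the role of the root.
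\end{example}

For $S\subset\{1,\ldots,n-1\}$ cut $J$ after the places in $S$ into words $J^1,\ldots,J^s$, and put $\st{J|S}=\st{J^1}*\ldots*\st{J^s}$.

\begin{lemma}\label{collapse}
For any numbers $c_1,\ldots,c_{n-1}$ we have
\[
\sum_S\prod_{m\in S}(-c_m)\cdot\st{J|S}=\sum_D\prod_{m\in D}(-c_m)\prod_{m\notin D}(1-c_m)\cdot\zig(J,D).
\]
In particular,
\begin{equation}\label{ie}
\zig(J,D)=\sum_{S\subset D}(-1)^{|D|-|S|}\st{J|S}.
\end{equation}
\end{lemma}

\begin{proof}
A permutation shuffles $J^1,\ldots,J^s$ exactly when its descents lie in $S$. Hence $\st{J|S}=\sum_{D\subset S}\zig(J,D)$. Substitute this on the left and sum over the sets $S$ containing a given $D$. For (\ref{ie}) let $c_m$ be the indicator function of $D$.
\end{proof}

\section{Canonical elements associated with Kac-Moody algebras}

Let $f_1,\ldots,f_r$ be the Chevalley generators of $\n_-$, and let $\n_\beta\subset\n_-$ be the root space of $-\beta$. Put $f_J=f_{j_n}\cdots f_{j_1}$. The canonical element of $\g$ is the formal series
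\[
\Omega^{\g}=\sum_k\Omega^{\g}_k,\qquad
\Omega^{\g}_k=\sum_{J\text{ of content }k}\st J\otimes f_J\ \in\ \A(k)\otimes U(\n_-)[k].
\]

\subsection{Convex orderings.}
A {\em ray} is a maximal set of mutually proportional positive roots. For a ray $\rho$, the space $\n_\rho=\oplus_{\beta\in\rho}\n_\beta$ is a Lie subalgebra. The ray of a real root has one element, and then $\dim\n_\rho=1$. In affine type there is one further ray, and its subalgebra is abelian \cite[Ch.~7, 8]{kac}. Given a linear ordering of the rays, we write $\gamma<\beta$, $\gamma\sim\beta$ or $\gamma>\beta$ according to the rays of the roots $\gamma$ and $\beta$.

\begin{definition}[cf.~\cite{tw}]
The ordering is convex if two non-empty sums of positive roots are different whenever every term of the first is smaller than every term of the second.
\end{definition}

In finite type this is the usual notion, and convex orderings correspond to reduced decompositions of the longest element of the Weyl group, see \cite{papi} and \cite[\S2.4]{bkm}. Convex orderings exist for every $\g$: order the roots by $\mu(\gamma)/|\gamma|$, where $\mu$ is a real linear function whose values on the simple roots are linearly independent over $\Q$.

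\begin{lemma}\label{xi}
For a convex ordering and a positive root $\beta$, there is a linear function $\xi:\Q^r\to\Q$ with the following property. On a positive root $\gamma$ with $|\gamma|\le|\beta|$, it is negative if $\gamma<\beta$, zero if $\gamma\sim\beta$, and positive if $\gamma>\beta$.
\end{lemma}

\begin{proof}
These are finitely many strict inequalities for a linear function on $\Q^r/\Q\beta$. If they have no solution, then Gordan's theorem gives a relation
\[
\sum_{\gamma>\beta}a_\gamma\gamma=c\beta+\sum_{\gamma<\beta}a_\gamma\gamma
\]
with an integer $c$ and non-negative integers $a_\gamma$, not all zero. If $c<0$, move $c\beta$ to the left. In either case we obtain a contradiction to convexity.
\end{proof}

\subsection{PBW expansion.}
From now on we fix
\begin{itemize}
\item (C1) a convex ordering of the rays,
\item (C2) a basis $\{F_{\beta,a}\}$ of each $\n_\beta$.
\end{itemize}
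The index $a$ is omitted when $\dim\n_\beta=1$. Let $p=(p_{\beta,a})$ be a finitely supported family of non-negative integers. For each ray $\rho$, average the monomial $\prod_{\beta\in\rho}\prod_aF_{\beta,a}^{p_{\beta,a}}$ over all orders of its factors. Let $F^p$ be the product of these averages, with the rays increasing from left to right. By the PBW theorem the $F^p$ form a basis of $U(\n_-)$. In finite and affine types the averaging has no effect, and the $F^p$ are the usual ordered monomials.

Write $\Omega^{\g}=\sum_pT_p\otimes F^p$, and let $\eta_{\beta,a}\in\A(\beta)$ be the coefficient of $F_{\beta,a}$. Put
\[
X_\beta=\sum_a\eta_{\beta,a}\otimes F_{\beta,a},\qquad X_\rho=\sum_{\beta\in\rho}X_\beta .
\]
The product formula \cite[Th.~3.3]{frv} carries over together with its proof.

\begin{theorem}\label{product}
We have $T_p=\prod_{\beta,a}\eta_{\beta,a}^{*p_{\beta,a}}/p_{\beta,a}!$, the product being taken in $\A$. Equivalently, $\Omega^{\g}=\prod_\rho\exp X_\rho$, with the rays increasing from left to right.
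\end{theorem}

\begin{proof}
Symmetrization commutes with the coproduct, so
\[
\Delta F^p=\sum_{p'+p''=p}\frac{p!}{p'!\,p''!}\,F^{p'}\otimes F^{p''},\qquad p!=\prod p_{\beta,a}!.
\]
As a function on $U_r$, the element $T_p$ gives the coefficient of $F^p$ in the image under the Hopf algebra map $U_r\to U(\n_-)$. Theorem \ref{dual} therefore yields $(p'!\,T_{p'})*(p''!\,T_{p''})=(p'+p'')!\,T_{p'+p''}$, and the first formula follows. Since $\A$ is commutative, the expansion of $\exp X_\rho$ consists of the averaged monomials of the ray $\rho$ with exactly these coefficients.
\end{proof}

\subsection{Isolating one factor.}
Let $R=\oplus_{|k|\le n}R_k$ be an $\N^r$-graded associative algebra with unit, and let $\xi$ be a linear function on $\Q^r$. Denote by $I_-,I_0,I_+$ the sums of the $R_k$, $k\ne0$, with $\xi(k)$ negative, zero and positive respectively. For a scalar $u$ put $c(k)=0,u,1$ in these three cases. For $u=0$ the next lemma is a form of Reineke's inversion formula \cite{rei}. We prove it by the standard Wiener-Hopf argument.

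\begin{lemma}\label{middle}
Let $G=\sum G_k=A_-A_0A_+$, where $A_\pm\in1+I_\pm$ and $A_0\in1+I_0$. If $k\neq0$ and $\xi(k)=0$, then the degree $k$ component of $(1+u(A_0-1))^{-1}(A_0-1)$ is
\begin{equation}\label{Y}
Y_k=\sum_{s\ge1}\ \sum_{\substack{l_1+\ldots+l_s=k\\ l_1,\ldots,l_s\ne0}}\ \prod_{a=1}^{s-1}\big(-c(l_1+\ldots+l_a)\big)\cdot G_{l_s}\cdots G_{l_1}.
\end{equation}
\end{lemma}

\begin{proof}
Define $Y_k$ by (\ref{Y}) for all $k\ne0$, and write $\sum Y_k=y_-+y_0+y_+$ with terms in $I_-,I_0,I_+$. Splitting off the factor $G_{l_s}$ gives
\[
y_-+y_0+y_+=(G-1)(1-uy_0-y_+).
\]
Hence
\[
A_0A_+(1-uy_0-y_+)=A_-^{-1}\big(1+(1-u)y_0+y_-\big).
\]
Each of $I_\pm$ is an ideal in $I_0+I_\pm$. So the left side lies in $A_0(1-uy_0)+I_+$, and the right side lies in $1+(1-u)y_0+I_-$. It follows that $A_0(1-uy_0)=1+(1-u)y_0$, that is, $A_0-1=(1+u(A_0-1))y_0$.
\end{proof}

Now let $\beta$ be a positive root with $|\beta|=n$, let $\rho$ be its ray, and take $\xi$ from Lemma \ref{xi}. For a word $J$ of content $\beta$ define subsets of $\{1,\ldots,n-1\}$ by
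\[
D_+=D_+(J)=\{m:\xi(\gamma_m)>0\},\qquad D_0=D_0(J)=\{m:\xi(\gamma_m)=0\},
\]
and put
\begin{equation}\label{Z}
Z(J)=\sum_{B\subset D_0}(-1)^{|D_+|+|B|}\,\frac{|B|!\,(|D_0|-|B|)!}{(|D_0|+1)!}\,\zig(J,D_+\cup B).
\end{equation}

\begin{proposition}\label{words}
With summation over all words of content $\beta$, we have
\begin{align}
X_\beta&=\sum_JZ(J)\otimes f_J,\label{log}\\
(\exp X_\rho)_\beta&=\sum_J(-1)^{|D_+(J)|}\zig(J,D_+(J))\otimes f_J,\label{exp}
\end{align}
where $(\ )_\beta$ denotes the component of degree $\beta$.
\end{proposition}

\begin{proof}
Let $R$ be the quotient of $\oplus_k\A(k)\otimes U(\n_-)[k]$ by the components with $|k|>n$, and let $G$ be the image of $\Omega^{\g}$. In Theorem \ref{product} let $A_-$ be the product of the factors before $A_0=\exp X_\rho$, and $A_+$ the product of those after it. By the choice of $\xi$, Lemma \ref{middle} applies.

Since $f_{J^s}\cdots f_{J^1}=f_J$ for the concatenation $J=J^1\ldots J^s$, formula (\ref{Y}) reads
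\[
Y_\beta=\sum_J\sum_S\prod_{m\in S}\big(-c(\gamma_m)\big)\cdot\st{J|S}\otimes f_J .
\]
Apply Lemma \ref{collapse} with $c_m=c(\gamma_m)$. A set $D$ contributes only if $D_+\subset D\subset D_+\cup D_0$. With $x=\exp X_\rho-1$ we obtain
\[
\Big(\frac{x}{1+ux}\Big)_\beta=\sum_J\sum_{B\subset D_0}(-1)^{|D_+|+|B|}u^{|B|}(1-u)^{|D_0|-|B|}\zig(J,D_+\cup B)\otimes f_J .
\]
Both sides are polynomials in $u$, because $x$ is nilpotent. Setting $u=0$ gives (\ref{exp}). Integration over $0\le u\le1$ turns $x/(1+ux)$ into $\log(1+x)=X_\rho$, and Euler's beta integral gives (\ref{log}).
\end{proof}

\section{Computing the coefficients of root vectors}

\subsection{The general formula.}

\begin{definition}
A word is a chain if its partial sums $\gamma_1,\ldots,\gamma_n$ are all roots. The set of chains with first letter $i$ and content $\beta$ is denoted by $\C_i(\beta)$.
\end{definition}

For a chain of content $\beta$, the sets in (\ref{Z}) are read off from the ordering, without reference to $\xi$:
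\[
D_+(J)=\{m<n:\gamma_m>\beta\},\qquad D_0(J)=\{m<n:\gamma_m\sim\beta\}.
\]
We write $[f_J]=[f_{j_n},[\ldots,[f_{j_2},f_{j_1}]\ldots]]\in\n_\beta$.

\begin{theorem}\label{main}
Let $\g$ be a Kac-Moody algebra, with any choices {\rm(C1), (C2)}. Let $\beta=\sum k_j\alpha_j$ be a positive root on the ray $\rho$, and let $k_i>0$. Then
\begin{equation}\label{general}
\sum_a\eta_{\beta,a}\otimes F_{\beta,a}=\frac1{k_i}\sum_{J\in\C_i(\beta)}Z(J)\otimes[f_J].
\end{equation}
If $\n_\rho$ is abelian or $\gcd(k_1,\ldots,k_r)=1$, then
\begin{equation}\label{short}
\sum_a\eta_{\beta,a}\otimes F_{\beta,a}=\frac1{k_i}\sum_{J\in\C_i(\beta)}(-1)^{|D_+(J)|}\zig(J,D_+(J))\otimes[f_J].
\end{equation}
In particular, {\rm(\ref{short})} holds for all real roots, and for all roots in finite and affine types.
\end{theorem}

\begin{proof}
Choose $h\in\h$ with $\alpha_j(h)=\delta_{ij}$ for all $j$. Using the adjoint action of $U(\n_-)$ on $\g$, define
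\[
\psi:U(\n_-)[\beta]\to\n_\beta,\qquad\psi(y)=\ad(y)h .
\]
For $F\in\n_\beta$ we have $\psi(F)=[F,h]=k_iF$. Since $[f_j,h]=\delta_{ij}f_j$, we have $\psi(f_J)=[f_J]$ if $j_1=i$, and $\psi(f_J)=0$ otherwise. Moreover, the iterated commutator vanishes as soon as one of the partial sums is not a root. So applying $1\otimes\psi$ to (\ref{log}) gives (\ref{general}).

If $\gcd(k_1,\ldots,k_r)=1$, then $D_0(J)$ is empty for every chain, and (\ref{short}) is the same as (\ref{general}). Suppose $\n_\rho$ is abelian. As $[\n_\rho,h]\subset\n_\rho$, the map $\psi$ kills every product of two or more elements of $\n_\rho$. Hence $1\otimes\psi$ sends $(\exp X_\rho)_\beta$ to $k_iX_\beta$, and (\ref{short}) follows from (\ref{exp}).
\end{proof}

Convexity cannot be omitted. For $sl_3$ and the ordering $\alpha_1<\alpha_2<\alpha_1+\alpha_2$, the right side of (\ref{short}) is $\st{12}\otimes[f_2,f_1]$ for $i=1$, but $\st{21}\otimes[f_1,f_2]$ for $i=2$.

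\subsection{Simple Lie algebras.}\label{finite}
Let $\g$ be a finite-dimensional simple Lie algebra. If $\gamma$ and $\gamma+\alpha_j$ are positive roots, let $\nu_j(\gamma)$ be the least $\nu\ge1$ for which $\gamma-\nu\alpha_j$ is not a root. Lusztig's canonical basis of the adjoint representation (\cite[Th.~0.6]{lus}, see also \cite{geck}) provides root vectors with
\begin{equation}\label{can}
[f_j,F_\gamma]=\nu_j(\gamma)F_{\gamma+\alpha_j},\qquad F_{\alpha_j}=\epsilon_jf_j,
\end{equation}
where the signs $\epsilon_j$ are opposite at adjacent vertices of the Dynkin diagram. For a chain put
\[
N(J)=\prod_{m=1}^{n-1}\nu_{j_{m+1}}(\gamma_m).
\]

\begin{theorem}\label{simple}
For the root vectors {\rm(\ref{can})}, any convex ordering, and any $i$ with $k_i>0$, we have
\[
\eta_\beta=\frac{\epsilon_i}{k_i}\sum_{J\in\C_i(\beta)}(-1)^{|D_+(J)|}N(J)\,\zig(J,D_+(J)).
\]
For each $\beta$ one can choose $i$, independently of the ordering, so that the number of terms is at most the following.
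\[
\begin{array}{c|c|c|c|c|c}
A_r,\ B_r,\ C_r,\ G_2&D_r&F_4&E_6&E_7&E_8\\ \hline
1&2&8&12&78&13110
\end{array}
\]
\end{theorem}

\begin{proof}
By (\ref{can}) we have $[f_J]=\epsilon_iN(J)F_\beta$ for $J\in\C_i(\beta)$, so the formula is (\ref{short}).

To count the terms we may pass to the support of $\beta$ and assume that all $k_j$ are positive. Appending a fixed sequence of letters that leads through roots from $\beta$ to the highest root, we see that it suffices to count chains for the highest root. We use Bourbaki's numbering.

In the classical series take $i=1$. The roots containing $\alpha_1$ have distinct heights, except for the pair $e_1\pm e_r$ in $D_r$. In $G_2$ the roots containing $\alpha_2$ have distinct heights. In $F_4$ the roots containing $\alpha_1$ have coordinates
\begin{gather*}
1000,\ 1100,\ 1110,\ 1120,\ 1111,\ 1220,\ 1121,\ 1221,\\
1122,\ 1231,\ 1222,\ 1232,\ 1242,\ 1342,\ 2342,
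\end{gather*}
and they form the eight chains of Example \ref{f4}. In $E_6,E_7,E_8$ take $i=1,7,8$. The roots with $k_i=1$ form the weight poset of the minuscule representation of $D_5,E_6,E_7$ of dimension $16,27,56$. These posets have $12$, $78$ and $13110$ maximal chains (the degrees of the corresponding minuscule varieties). The only root with $k_i>1$ is the highest root of $E_8$, which extends each chain in one way.
\end{proof}

\begin{example}\rm
The orderings in \cite[Th.~4.2]{frv} are convex, and we recover the lists given there up to the normalization of the root vectors. With $i$ as in the proof above, $D_+$ is empty in type $A$. In types $B$, $D$, and for the short roots of type $C$, it is $\{1,\ldots,n-1\}$. This gives one or two strings. For the root $2e_i$ of $C_r$ the only chain starting with $i$ is $i\ldots r\ldots i$, and $D_+=\{1,\ldots,r-i\}$. By Example \ref{vee} this gives the tree with two branches.
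\end{example}

\begin{example}\label{g2}\rm
In $G_2$ let $\epsilon_2=1$ and
\[
\alpha_1<3\alpha_1+\alpha_2<2\alpha_1+\alpha_2<3\alpha_1+2\alpha_2<\alpha_1+\alpha_2<\alpha_2 .
\]
Then $\eta_{\alpha_1+\alpha_2}=-\st{12}$, $\eta_{2\alpha_1+\alpha_2}=2\st{112}$, $\eta_{3\alpha_1+\alpha_2}=-6\st{1112}$, and
\[
\eta_{3\alpha_1+2\alpha_2}=3\zig(21112,\{1,2\})=6\st{11212}+12\st{11122}.
\]
\end{example}

\begin{example}\label{f4}\rm
For the highest root of $F_4$ we have $k_1=2$, and the chains starting with 1 are the words $J=123K321$ below. Only the sets $D_+(J)$ depend on the ordering.
\[
\begin{array}{c|cccccccc}
K&32434&34234&32443&34243&34423&43234&43243&43423\\ \hline
N(J)&4&4&8&8&8&2&4&4
\end{array}
\]
\end{example}

\subsection{Affine Lie algebras.}
Proposition \ref{words} can be evaluated in any module, and this sometimes shortens the sum further. In type $A^{(1)}_l$ the following statement corresponds to the cuspidal ribbons of \cite{ribbon}.

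\begin{corollary}
In types $A^{(1)}_l$, $C^{(1)}_l$, $A^{(2)}_{2l}$ and $D^{(2)}_{l+1}$, for every convex ordering and every positive real root $\beta$, the element $\eta_\beta$ is a multiple of a single zigzag.
\end{corollary}

\begin{proof}
The loop realizations \cite[Ch.~7, 8]{kac} give a faithful action of $\n_-$ on $\CC^d[x,x^{-1}]$, where $d=l+1$, $2l$, $2l+1$, $2l+2$ respectively. In the standard weight basis of this module, each basis vector is killed by all the $f_j$ but one, and that one sends it to a multiple of a basis vector. Choose a basis vector $v$ with $F_\beta v\ne0$. At most one word $J$ of length $|\beta|$ has $f_Jv\neq0$. Now apply both sides of (\ref{exp}) to $v$. The left side becomes $\eta_\beta\otimes F_\beta v$.
\end{proof}

For instance, for $\widehat{sl}_2$ with $\alpha_1<\alpha_2$, the element $\eta_{(m+1)\alpha_1+m\alpha_2}$ is a multiple of $\zig(1212\ldots1,\{2,4,\ldots,2m\})$.

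\section{Differential form representations of zigzags}

\subsection{Rational representation.}
A zigzag may be a sum of many strings, but before symmetrization it is a single product. This is a case of Greene's identity for planar posets \cite{gre}.

\begin{proposition}
For a word $J$ of content $k$, the form $\zig(J,D)$ equals
\[
\sym_k\Big(\frac1{t_1-z}\prod_{m\notin D}\frac1{t_{m+1}-t_m}\prod_{m\in D}\frac{t_m-z}{(t_{m+1}-z)(t_m-t_{m+1})}\Big)dV_k .
\]
\end{proposition}

\begin{proof}
A cut after place $m$ replaces the factor $1/(t_{m+1}-t_m)$ of $\st J$ with $1/(t_{m+1}-z)$. So the sum (\ref{ie}) factors, and each $m\in D$ contributes $1/(t_{m+1}-z)-1/(t_{m+1}-t_m)$.
\end{proof}

\subsection{Theta representation.}
Let $\theta(t)=\theta(t,\tau)$ be the odd Jacobi theta function, let $\lambda\in\h$ be generic, and put
\[
\sigma_w(t)=\frac{\theta(w-t)\,\theta'(0)}{\theta(w)\,\theta(t)}.
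\]
Give the vertex $t^{(i)}_j$ the weight $\alpha_i(\lambda)$. For an edge $e$ of a tree, let $L(e)$ be the total weight of the vertices that $e$ separates from $z$. By \cite[Th.~5.4]{frv}, which holds for arbitrary weights, there is a linear map $\phi_\theta$ on $\A(k)$ with
\begin{equation}\label{phi}
\phi_\theta\st T=\sym_k\Big(\prod_e\sigma_{L(e)}(h(e)-t(e))\Big)dV_k .
\end{equation}
The canonical elliptic differential form is $\Theta^{\g}=(\phi_\theta\otimes1)\Omega^{\g}$.

Given a word $J$ and $0\le a<b\le n$, put
\[
Q_{a,b}=\sigma_{(\gamma_b-\gamma_a)(\lambda)}(t_{a+1}-z)\prod_{m=a+1}^{b-1}\sigma_{(\gamma_b-\gamma_m)(\lambda)}(t_{m+1}-t_m).
\]
Put also $Q_{a,a}=1$, and $Q_{a,b}=0$ for $a>b$. The following is an analogue of MacMahon's determinant for permutations with a given descent set \cite[\S2.2]{sta}.

\begin{theorem}\label{det}
Let $J$ have content $k$, let $D=\{d_1<\ldots<d_s\}$, and put $d_0=0$, $d_{s+1}=n$. Then
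\[
\phi_\theta\zig(J,D)=\sym_k\Big(\det\big(Q_{d_{a-1},d_b}\big)_{a,b=1}^{s+1}\Big)dV_k .
\]
\end{theorem}

\begin{proof}
For $S=\{m_1<\ldots<m_l\}$ let $Q_S=Q_{0,m_1}Q_{m_1,m_2}\cdots Q_{m_l,n}$. The tree of $\st{J|S}$ consists of $l+1$ paths glued at $z$, so $\phi_\theta\st{J|S}=\sym_k(Q_S)dV_k$ by (\ref{phi}). The matrix in the theorem has ones just below the diagonal and zeros further down. Its determinant is therefore $\sum_{S\subset D}(-1)^{|D|-|S|}Q_S$, and the claim follows from (\ref{ie}).
\end{proof}

Gluing trees at $z$ does not change the numbers $L(e)$. Hence the image of a star-product of zigzags is the symmetrized product of their determinants, taken in disjoint sets of variables. Theorems \ref{product}, \ref{main} and \ref{det} thus give every PBW coefficient of $\Theta^{\g}$.

\begin{example}\rm
Write $t_j,s_j$ for $t_j^{(1)},t_j^{(2)}$, and $w_i=\alpha_i(\lambda)$. By Examples \ref{vee} and \ref{g2}, the coefficient of $F_{3\alpha_1+2\alpha_2}$ in $\Theta^{G_2}$ is
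\[
3\sym_{(3,2)}\Big(\sigma_{3w_1+2w_2}(t_3-z)\prod_{j=1}^2\sigma_{w_1+w_2}(t_j-t_3)\,\sigma_{w_2}(s_j-t_j)\Big)dV_{(3,2)}.
\]
\end{example}

\section{Application: Characters of cuspidal modules}

Let $\g$ be as in Section \ref{finite}, with a convex ordering and with $(\alpha,\alpha)=2$ for short roots. Let $[a]_\beta$ be the symmetric quantum integer in $q_\beta=q^{(\beta,\beta)/2}$, and write $[a]_j$ for $[a]_{\alpha_j}$. Put
\[
\deg(\pi;J)=-\sum_{a<b,\ \pi(a)>\pi(b)}(\alpha_{j_a},\alpha_{j_b}).
\]
The quantum shuffle algebra $\A_q$ is the $\Q(q)$-span of the words. If $J$ is cut after the places in $S$ into $J^1,\ldots,J^s$, then the product of the pieces is
\begin{equation}\label{qshuffle}
J^1\circ\ldots\circ J^s=\sum_{\des\pi\subset S}q^{\deg(\pi;J)}\,\pi J .
\end{equation}
Let $U_q^+$ be the positive part of the quantum group, with generators $E_j$, and put $E_J=E_{j_1}\cdots E_{j_n}$. We need the following known facts. For the first three, which are due to Green, Rosso, Lusztig and McNamara, we follow \cite[\S2]{bkm}.

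\begin{enumerate}
\item[(a)] With Lusztig's form on $U_q^+$, the map $\ch(y)=\sum_J(E_J,y)J$ is an algebra homomorphism $U_q^+\to\A_q$.
\item[(b)] The ordering determines root vectors $E_\beta$ and $E_\beta^*=(1-q_\beta^2)E_\beta$. The products
\[
\prod_\beta\frac{E_\beta^{p_\beta}}{[p_\beta]_\beta!}\qquad\text{and}\qquad\prod_\beta q_\beta^{p_\beta(p_\beta-1)/2}(E_\beta^*)^{p_\beta},
\]
with the roots decreasing from left to right, form dual bases.
\item[(c)] $\ch(E_\beta^*)$ is the graded character $\ch L(\beta)$ of a self-dual irreducible module over the KLR algebra, the cuspidal module $L(\beta)$.
\item[(d)] In the character of a self-dual irreducible module, an extremal word $i_1^{a_1}\ldots i_b^{a_b}$ has coefficient $[a_1]_{i_1}!\cdots[a_b]_{i_b}!$, see \cite[\S2.8]{kl}.
\end{enumerate}

An {\em extremal word} of a non-zero homogeneous element of $\A_q$ is found from right to left as follows. Pick the last letter $j$ of one of its words, take the largest $a$ such that one of its words ends in $j^a$, keep only the words with this ending, erase the ending, and repeat.

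Define
\[
\zig_q(J,D)=\sum_{\des\pi=D}q^{\deg(\pi;J)}\,\pi J,\qquad N_q(J)=\prod_{m=1}^{n-1}[\nu_{j_{m+1}}(\gamma_m)]_{j_{m+1}} .
\]

\begin{theorem}
Let $\beta=\sum k_j\alpha_j$ be a positive root and let $k_i>0$. The element
\[
W=\sum_{J\in\C_i(\beta)}(-1)^{|D_+(J)|}N_q(J)\,\zig_q(J,D_+(J))
\]
is non-zero. If $K=i_1^{a_1}\ldots i_b^{a_b}$ is any of its extremal words, and $\coeff(W,K)$ is the coefficient of $K$ in $W$, then
\[
\ch L(\beta)=\frac{[a_1]_{i_1}!\cdots[a_b]_{i_b}!}{\coeff(W,K)}\cdot W .
\]
In particular, in types $A,B,C,G$ every cuspidal character, for every convex ordering, is a multiple of a single quantum zigzag.
\end{theorem}

\begin{proof}
Consider the series $G=\sum_JJ\otimes E_J$ with terms in $\A_q\otimes U_q^+$, where the multiplication is componentwise. Expand each $E_J$ in the first basis of (b). By (a) and (c),
\[
G=\prod_\gamma\ \sum_{p\ge0}\frac{q_\gamma^{p(p-1)/2}}{[p]_\gamma!}\big(\ch L(\gamma)\otimes E_\gamma\big)^p,
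\]
with the roots decreasing. In the opposite algebra they increase. Truncate the degrees as in Proposition \ref{words}, and apply Lemma \ref{middle} in the opposite algebra, with $u=0$ and $\xi$ from Lemma \ref{xi}. In terms of the original multiplication the result is
\[
\ch L(\beta)\otimes E_\beta=\sum_J\sum_{S\subset D_+(J)}(-1)^{|S|}(J^1\circ\ldots\circ J^s)\otimes E_J,
\]
where $J$ runs over the words of content $\beta$. By (\ref{qshuffle}) and inclusion-exclusion,
\begin{equation}\label{qwords}
\ch L(\beta)\otimes E_\beta=\sum_J(-1)^{|D_+(J)|}\zig_q(J,D_+(J))\otimes E_J .
\end{equation}

We now use the quantum adjoint module. By \cite[0.5, 0.6]{lus} it is irreducible, its zero weight space has dimension $r$, and its other weights are the roots, with multiplicity one. It has weight vectors $v_\gamma$ such that $E_jv_\gamma=[\nu_j(\gamma)]_jv_{\gamma+\alpha_j}$ whenever $\gamma$ and $\gamma+\alpha_j$ are positive roots. No non-zero vector of weight zero is killed by all the $E_j$. Comparing dimensions, we find a vector $v$ of weight zero with $E_jv=\delta_{ij}v_{\alpha_i}$ for all $j$.

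Reversal of words preserves the quantum Serre relations up to sign. So there is a linear function $\chi$ on the degree $\beta$ part of $U_q^+$ with $E_{j_n}\cdots E_{j_1}v=\chi(E_J)v_\beta$. We have $\chi(E_J)=N_q(J)$ for $J\in\C_i(\beta)$, and $\chi(E_J)=0$ otherwise. Applying $1\otimes\chi$ to (\ref{qwords}) gives
\[
\chi(E_\beta)\ch L(\beta)=W.
\]

The coefficients of $W$ are Laurent polynomials in $q$. At $q=1$, with words read as strings, $W$ becomes $\epsilon_ik_i\eta_\beta$ by Theorem \ref{simple}. This is non-zero, since $\eta_\beta$ takes the value 1 on a preimage of $F_\beta$ in $U_r$. Hence $W$ is a non-zero multiple of $\ch L(\beta)$. The two have the same extremal words, and (d) determines the factor. The last assertion follows from the count in Theorem \ref{simple}.
\end{proof}

\begin{example}\rm
For the ordering of Example \ref{g2} and $\beta=3\alpha_1+2\alpha_2$,
\[
W=[2]_1[3]_1\zig_q(21112,\{1,2\})=(q^4+q^2)[2]_1[3]_1\big(11212+[2]_2\cdot11122\big).
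\]
The word $11122$ is extremal, so $\ch L(\beta)=[2]_1[3]_1(11212+[2]_2\cdot11122)$, in agreement with \cite{lec}.
\end{example}

\end{document}
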